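# Sums of dilated step functions and the upper bound in the Erdős discrepancy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D(N)$ be the least possible discrepancy, along homogeneous arithmetic progressions, of a sequence of $N$ signs. The standard construction, a modified character modulo 3, gives $D(N)\le\log_9N+O(1)$. We prove unconditionally that $D(N)\le(\frac12+o(1))\log_9N$. The new sequence differs from the modified character in fewer than $\sqrt N$ places. The changes are found by inverting a sum of dilations, and are made at the multiples of certain primes and products of two primes.

## 1. Introduction

Our aim is to construct long sequences of signs whose sums along all homogeneous progressions are small. The construction has two ingredients. One is the inversion of a sum of dilations by means of Dirichlet series. The other is a configuration of seven integers which can stand in for a prime in an interval where no prime is known to exist.

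The quantity to be studied is
$$D(N)=\min_{f}\ \max_{dx\le N}\Big|\sum_{n\le x}f(dn)\Big|,$$
where $f$ runs over the functions $\{1,\dots,N\}\to\{-1,1\}$ and $d,x$ are positive integers. Erdős asked whether $D(N)\to\infty$, and suggested logarithmic growth [4, 5]. Unboundedness was proved by Tao [20], and McNamara [15] obtained a small power of $\log\log N$ as a lower bound. Konev and Lisitsa [14] showed that the longest sequence of discrepancy 2 has length 1160.

In the other direction, the best asymptotic bound we know of in the literature comes from the character-like functions studied by Borwein, Choi and Coons [3] and in the Polymath5 project [18]. The completely multiplicative function $g$ which equals $-1$ at 3, and agrees with the non-principal character modulo 3 at the other primes, gives
$$D(N)\le\log_9N+O(1).\tag{1-1}$$

We improve this by a factor of two (Theorem 4.1 below): *as $N\to\infty$, one has $D(N)\le(\frac12+o(1))\log_9N$.* In terms of length, (1-1) provides sequences of discrepancy $C$ and length about $9^C$, while *there are sequences of discrepancy at most $C$ and length $(81-o(1))^C$.* No unproved hypothesis is used. The result falls short of deciding whether $\log N$ is the true order of $D(N)$.

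The partial sums of $g$ are alternating counts of ternary digits. The upper half of the digits varies slowly, and we cancel its contribution by reversing the sign of $g$ at the multiples of a sparse set of large numbers. Each reversal acts again at every multiple, so the required pattern of reversals solves an equation involving a sum of dilations.

If only primes were used, we would need primes in all intervals of length $N^{1/2+\varepsilon}$, which is not known. Products $pq$ of two large primes are available in such intervals, but a reversal at $pq$ disturbs the progressions of differences $p$ and $q$. We repair this by also reversing at $p'q$, $pq'$ and $p'q'$, where $p'$ and $q'$ are primes near $p$ and $q$. These three numbers can be placed so freely that they avoid the intervals lacking primes. Their effect on the progression of difference 1 is then cancelled by three nearby primes.

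The correspondence between sums of dilations and Dirichlet series goes back to Wintner and Beurling; we use it in the form found in Hedenmalm, Lindqvist and Seip [8, Section 5]. Values at primes have been adjusted to produce prescribed behavior by Seip [19] and Bochkov and Romanov [2] for Helson zeta functions, and by Klurman, Munsch and Sun [13] for logarithmic means. Section 2 collects the arithmetic we need, all of which is classical in method. The configurations are constructed in Section 3, and the theorem is proved in Section 4.

## 2. The modified character and primes in short intervals

### 2.1. The function $g$ and some notation

Let $\chi$ be the non-principal character modulo 3. Let $g$ be completely multiplicative with $g(3)=-1$ and $g(p)=\chi(p)$ for $p\ne3$. The *sign* of an integer $n$ prime to 3 is $\chi(n)=g(n)$. We have
$$S(x):=\sum_{n\le x}g(n)=\sum_{k\ge0}(-1)^k\sum_{n\le x/3^k}\chi(n),$$
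and each inner sum is 0 or 1. Hence
$$|S(x)-S(x/9^K)|\le K,\qquad K=1,2,\dots.\tag{2-1}$$

We fix $0<\varepsilon<10^{-3}$ and take $N$ large in terms of $\varepsilon$. Implied constants, and constants denoted by $C$, depend only on $\varepsilon$. Put
$$h=N^{1/2+\varepsilon},\qquad Y=N^{0.9},\qquad z=N^{0.345}.$$

### 2.2. Primes in short intervals

The first lemma follows from [1, Theorem 3], where the exponent is $0.55+\eta$.

**Lemma 2.1** (Baker, Harman and Pintz). *If $x$ is large and $x^{5/9}\le y\le x$, then $(x,x+y]$ contains $\gg y/\log x$ primes of each sign.*

Let $Z(\alpha,T)$ count the zeros $\rho=\beta+i\gamma$ of $\zeta(s)L(s,\chi)$ with $\beta\ge\alpha$ and $|\gamma|\le T$. We need the density theorems of Huxley [9] and Jutila [12], and the Vinogradov–Korobov zero-free region (see [17, Chapter 9]).

**Lemma 2.2.** *For every $\eta>0$ and all large $T$,*
$$Z(\alpha,T)\ll_\eta\begin{cases}T^{(12/5+\eta)(1-\alpha)},&\frac12\le\alpha\le\frac45,\\[2pt] T^{(2+\eta)(1-\alpha)},&\frac45\le\alpha\le1,\end{cases}$$
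*and $Z(\alpha,T)=0$ for $\alpha>1-(\log T)^{-3/4}$.*

Call an integer $v$ *bad* if $(v,v+2h]$ contains fewer than $h/(4\log N)$ primes of one of the two signs. The next argument is standard; compare [7].

**Lemma 2.3.** *If $Y\le X\le N$, the bad integers in $[X,5X]$ can be covered by $O(Xh^{-1}N^{-0.16}\log^CN)$ intervals of length $h$.*

*Proof.* Put $T=Xh^{-1}\log^3N$ and let $\sigma=\pm1$. For $X\le y\le6X$, the explicit formula gives
$$\sum_{y<n\le y+h}\Lambda(n)(1+\sigma\chi(n))=h-\sum_{|\gamma|\le T}c_\rho\int_y^{y+h}u^{\rho-1}du+o(h),$$
where the sum is over non-trivial zeros and $c_\rho=\pm1$. We use Lemma 2.2 with $\eta=\varepsilon$, and note that
$$T^{2+\varepsilon}X^{-1}\le N^{-\varepsilon},\qquad T^{12/5+\varepsilon}X^{-2}\le N^{-4/5}.$$
By the first inequality and the zero-free region, the zeros with $\beta>\frac45$ contribute
$$\ll h\sum_{\beta>4/5}X^{\beta-1}\ll h\log N\,\exp\big(-\varepsilon(\log N)^{1/4}\big)=o(h).$$

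Let $H(y)$ be the contribution of the remaining zeros. There are $O(\log N)$ zeros per unit height, so the Cauchy–Schwarz inequality gives
$$\int_X^{6X}|H(y)|^2dy\ll h^2X\sum_{\beta,\beta'\le4/5}\frac{X^{\beta+\beta'-2}}{1+|\gamma-\gamma'|}\ll h^2X\log^2N\sum_{\beta\le4/5}X^{2\beta-2}.$$
By the second inequality above, the last sum is $O(N^{-4/25}\log N)$. Here the zeros with $\beta<\frac12$ contribute only $O(TX^{-1}\log N)$.

Thus $|H(y)|\le h/4$ for both choices of $\sigma$, outside a set of measure $O(XN^{-0.16}\log^3N)$. Higher prime powers contribute $o(h)$. So for $y$ outside this set, $(y,y+h]$ contains at least $h/(4\log N)$ primes of each sign. If $v$ is bad, the whole of $[v,v+h]$ lies in the exceptional set. A maximal $h$-separated set of bad integers now yields the covering. ∎

### 2.3. Products of at most two large primes

We use the linear sieve with bilinear remainder [10]; see also [6, Chapter 12]. The following special case suffices.

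**Lemma 2.4** (Iwaniec). *Let $c_n\ge0$ be finitely supported on integers prime to 3, and write $\sum_{d\mid n}c_n=X/d+r_d$ for $3\nmid d$. Let $D_1,D_2\ge2$ satisfy $D_1D_2=z^{s_0}$, where $s_0>2$ is fixed. Then, for large $z$,*
$$\sum_{p\mid n\Rightarrow p\ge z}c_n\ge\frac{c'X}{\log z}-C'\sup_{\alpha,\beta}\Big|\sum_{k\le D_1}\sum_{l\le D_2}\alpha_k\beta_lr_{kl}\Big|.$$
*Here $c',C'>0$ depend only on $s_0$, and the coefficients $\alpha_k,\beta_l$ are bounded by 1 and vanish on multiples of 3.*

We estimate the remainder by mean values of Dirichlet polynomials, as in [11].

**Lemma 2.5.** *Let $Y\le x\le2N$ and $\sigma=\pm1$. Then $(x,x+h]$ contains $\gg h/\log N$ integers of sign $\sigma$ which are either primes or products of two distinct primes $\ge z$.*

*Proof.* Fix a smooth function $0\le w\le1$ supported in $(0,1)$, with integral $\omega>0$. Take
$$c_n=w\Big(\frac{n-x}h\Big)\frac{\chi_0(n)+\sigma\chi(n)}2,\qquad X=\frac{\omega h}3,$$
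where $\chi_0$ is the principal character modulo 3. Put $T=x/h$, $G=N^{0.695}$, $D_2=T^{1/2}$ and $D_1=G/D_2$. Then $s_0=0.695/0.345>2$.

The Mellin transform $W(s)$ of $w((u-x)/h)$ satisfies $W(1)=\omega h$ and
$$W(\tfrac12+it)\ll hx^{-1/2}(1+|t|/T)^{-3}.$$
Apply Mellin inversion to $\sum\alpha_k\beta_lc_{jkl}$ and move the contour to $\Re s=\frac12$. The pole of $L(s,\chi_0)$ produces the main terms $X/(kl)$. The bilinear remainder is therefore
$$\ll\sum_{\psi\in\{\chi_0,\chi\}}\int_{\Re s=1/2}|L(s,\psi)P_1(s)P_2(s)W(s)|\,|ds|,$$
where $P_1(s)=\sum\alpha_k\psi(k)k^{-s}$ and $P_2(s)=\sum\beta_l\psi(l)l^{-s}$.

On $|t|\le U$, where $U\ge T=D_2^2$, use Hölder's inequality with exponents $4,2,4$. The fourth moment bound for $L(s,\psi)$ and the mean value theorem for $P_1$ and $P_2^2$ (see [16]) give
$$\int_{-U}^U|LP_1P_2|\,dt\ll U^{1/2}(U+D_1)^{1/2}\log^C(NU).$$
Summing over dyadic $U$, we find that the remainder is
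$$\ll hx^{-1/2}\big(T+G^{1/2}T^{1/4}\big)\log^CN\ll h\big(N^{-\varepsilon}+N^{-1/400}\big)\log^CN.$$

So there are $\gg h/\log N$ integers of sign $\sigma$ in $(x,x+h]$ with no prime factor below $z$. Since $z^3>3N$, each has at most two prime factors. At most $1+h/\sqrt x$ of them are squares. ∎

## 3. Switches

### 3.1. Cells and switches

Let $Q=9^K$ be the least power of 9 with $Q\ge N^{1/2+5\varepsilon}$, and put
$$\ell(x)=N^{1/2+4\varepsilon}(N/x)^\varepsilon,\qquad x>0.$$
This function is decreasing, is at most $QN^{-\varepsilon/2}$ for $x\ge\sqrt N$, and satisfies
$$\ell(x/m)=m^\varepsilon\ell(x).\tag{3-1}$$
Set $x_0=Q/2$ and $x_{i+1}=x_i+\ell(x_i)$. The intervals $(x_i,x_{i+1}]$ with $x_i<N$ are called *cells*. A *slot* is a pair $s=(i,\sigma)$ consisting of a cell and a sign. There are $O(N^{1/2-4\varepsilon})$ slots.

A *switch* for the slot $(i,\sigma)$ is a set $V$ of integers with a distinguished element $a$, its *head*, which lies in the $i$-th cell and has sign $\sigma$. It must be of one of two kinds.

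(I) $V=\{a\}$, and $a$ is prime.

(II) $x_i>Y$, and $V=\{pq,\ p'q,\ pq',\ p'q',\ r_1,r_2,r_3\}$ with $a=pq$. Here $p,q,p',q'$ are distinct primes $\ge z$ satisfying
$$\chi(p')=-\chi(p),\qquad 0<p'-p\le u(p):=\min(p,h)\,\frac{x_i}N,\tag{3-2}$$
and the same conditions hold for $q,q'$. The numbers $r_1,r_2,r_3$ are distinct primes, *paired* with $p'q,pq',p'q'$ respectively. The prime paired with $v$ lies in $(v,v+2h]$ and has the sign opposite to that of $v$.

All elements of a switch lie in $(x_i,5x_i)$ and have no prime factor below $z$.

### 3.2. A random switch

**Lemma 3.1.** *For each slot $s$ there is a measure $\nu_s$ on its switches, of total mass between $1-o(1)$ and $1$ uniformly in $s$, such that*
$$\sum_s\nu_s(a\in J)\ll\frac{|J|+h}{\ell(b)}\quad\text{for every interval }J\subset(0,b],\tag{3-3}$$
$$\sum_s\nu_s(v\in V)\ll\frac{\log^4N}{\ell(v)}\quad\text{for every positive integer }v.\tag{3-4}$$

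*Proof.* Let $s=(i,\sigma)$. All choices below are uniform. Choose a real number $y\in[x_i,x_{i+1}-h]$, and then an integer $a\in(y,y+h]$ of sign $\sigma$. If $x_i\le Y$, we choose $a$ among the primes, and otherwise among the integers of Lemma 2.5. In either case there are $\gg h/\log N$ options; Lemma 2.1 applies in the first case because $Y^{5/9}=N^{1/2}$. If $a$ is prime, we stop.

Suppose $a=pq$. We claim that $p^{5/9}\le u(p)\le p$. The upper bound is clear. If $p\le h$, the lower bound holds because $z^{4/9}>N/Y$. If $p>h$, then $p\le2x_i/z$, and hence
$$u(p)p^{-5/9}\gg hY^{4/9}z^{5/9}N^{-1}>N^{0.09}.$$
By Lemma 2.1, there are $\gg u(p)/\log N$ primes $p'$ satisfying (3-2). The same holds for $q'$. Choose $p'$ and $q'$ independently. Abandon the trial if the four primes are not distinct, or if one of $p'q,pq',p'q'$ is bad. Otherwise choose $r_1,r_2,r_3$ independently, each from at least $h/(4\log N)$ options, and abandon the trial if two coincide. Let $\nu_s$ be the law of the outcome, restricted to completed trials.

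Coincidences have probability $o(1)$. An interval of length $h$ contains at most $2h/\min(q,h)$ multiples of $q$. By Lemma 2.3, given $p$ and $q$, the probability that $p'q$ is bad is therefore
$$\ll\frac{x_iN^{-0.16}\log^CN}{h}\cdot\frac h{\min(q,h)}\cdot\frac{\log N}{u(p)}=\frac{N^{0.84}\log^{C+1}N}{\min(p,h)\min(q,h)}.$$
The denominator is at least $\min(Y,hz)=N^{0.845+\varepsilon}$, so this probability is $o(1)$. The same bound holds for $pq'$ by symmetry, and for $p'q'$ after conditioning on $q'$. Thus $\nu_s$ has mass $1-o(1)$.

The density of $y$ is at most $2/\ell(x_i)$, and $a\in J$ confines $y$ to an interval of length $|J|+h$. Since there are two slots per cell, (3-3) follows. In the same way, the probability that $a=n$, summed over all slots, is $O(\log N/\ell(n))$.

Now fix $v$ and consider the event $p'q=v$. There are at most two possibilities for $(p',q)$. Since $p\asymp p'$ and $x_i\asymp v$, we have $u(p)\asymp u:=\min(p',h)v/N$. So there are $O(u)$ possibilities for $p$. For each of them, the event $a=pq$ has total probability $O(\log N/\ell(v))$, and $p'$ is then chosen with probability $O(\log N/u)$. This gives $O(\log^2N/\ell(v))$, and the event $pq'=v$ is symmetric.

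Applying this count to both factors gives $O(\log^3N/\ell(v))$ for $p'q'=v$. Finally, if $r_j=v$, there are at most $2h$ possibilities for the number paired with it, and each leads to $v$ with probability $O(\log N/h)$. This proves (3-4). ∎

### 3.3. A system of switches

Put
$$M=\big\lfloor\sqrt{\log N}\big\rfloor,\qquad B=\Big\lceil\frac{\log N}{\sqrt{\log\log N}}\Big\rceil,\qquad\Delta=2hN^\varepsilon.$$
Let $v$ be an element of a switch. A multiple $mv$ is called *far* if $v$ is the head and $m>M$, or if $v$ is not the head and $m>N^\varepsilon$.

We also need a coarser partition, given by
$$y_0=x_0,\qquad y_{j+1}=y_j+32\,\zeta(1+\varepsilon)B\,\ell(y_j)\qquad(y_j\le2N).$$
Both $x_{i+1}-x_i$ and $y_{j+1}-y_j$ are $o(x_0)$.

**Lemma 3.2.** *One can choose a switch for every slot so that the following hold.*

(a) *The switches are disjoint, and every $n\le N$ has at most one divisor in their union.*

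(b) *For each $j$, at most $B$ switches have an element with a far multiple in $(y_j,y_{j+1}]$.*

(c) *For all positive integers $d,x\le N$, only $O(1)$ switches have an element $v$ such that $d\mid v$ and $v/d$ has a positive multiple in $(x-\Delta,x]$.*

*Proof.* Treat the slots in order of decreasing $i$. Draw each switch from $\nu_s$, conditioned on the event that none of its elements divides an element already chosen. This excludes $O(N^{1/2-4\varepsilon})$ integers. By (3-4), each has measure $O(N^{-1/2})$, so the event has measure at least $\frac12$.

No chosen element then divides another. Indeed, the only case not yet excluded is that of a prime element dividing a composite element of the same or a later switch. Such a prime element exceeds $Y$, whereas prime factors of composite elements are at most $5N/z<Y$.

It follows that two chosen elements have least common multiple greater than $N$. For two primes this holds because $x_0>\sqrt N$. If one element is composite, the least common multiple is at least $zY$. This proves (a).

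Whatever the earlier choices, the law of the switch in slot $s$ is at most $2\nu_s$. Suppose that for each slot we specify a set $\mathcal E_s$ of switches, and put $\mu=\sum_s\nu_s(\mathcal E_s)$. Summing over sets of $k$ slots, we obtain
$$\mathbb P(\text{at least }k\text{ switches lie in their sets }\mathcal E_s)\le\frac{(2\mu)^k}{k!}\le\Big(\frac{2e\mu}k\Big)^k.\tag{3-5}$$

Consider (b) for a fixed $j$. For $M<m\le N^\varepsilon$, the interval $(y_j/m,y_{j+1}/m]$ is longer than $h$. By (3-1) and (3-3), heads in this interval contribute $O(Bm^{-1-\varepsilon})$ to $\mu$. By (3-1), (3-4) and the divisor bound, all multiples with $m>N^\varepsilon$ contribute
$$\ll\sum_{y_j<n\le y_{j+1}}\ \sum_{\substack{v\mid n\\v<nN^{-\varepsilon}}}\frac{\log^4N}{\ell(v)}\le N^{-\varepsilon^2+o(1)}.$$
So $\mu\ll BM^{-\varepsilon}$. By (3-5), property (b) fails for this $j$ with probability at most $(CM^{-\varepsilon})^B$. This is less than $N^{-2}$, because $B\log M/\log N\to\infty$. There are fewer than $N$ values of $j$.

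For (c) with fixed $d,x$, the bound (3-4) gives
$$\mu\le\sum_{\substack{x-\Delta<n\le x\\n\ge1}}\ \sum_{w\mid n}\ \sum_s\nu_s(dw\in V)\le\frac{\Delta N^{o(1)}}{\ell(5N)}=N^{-2\varepsilon+o(1)}.$$
Take $k=\lceil2/\varepsilon\rceil$ in (3-5) and sum over the $N^2$ pairs $(d,x)$. We conclude that (b) and (c) hold together with probability $1-o(1)$. ∎

## 4. The theorem on discrepancy

We can now state and prove the main result.

**Theorem 4.1.** *As $N\to\infty$,*
$$D(N)\le\big(\tfrac12+o(1)\big)\log_9N.$$

Fix the system of Lemma 3.2. We shall turn on at most one of the two switches in each cell. Let $\mathcal U$ be the union of the switches that are on, and define
$$f(n)=g(n)\Big(1-2\sum_{v\in\mathcal U}1_{v\mid n}\Big),\qquad n\le N.\tag{4-1}$$
By Lemma 3.2(a), $f$ takes the values $\pm1$. After a lemma on dilations, we choose $\mathcal U$ so as to control the progression of difference 1, and then treat the other differences.

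### 4.1. Inverting a sum of dilations

For a function $\varphi$ on $(0,\infty)$ which vanishes near 0, write
$$A\varphi(x)=\sum_{m\le M}g(m)\varphi(x/m).$$

**Lemma 4.2.** *There are real numbers $b_m$ such that $\psi(x)=\sum_mb_m\varphi(x/m)$ solves $A\psi=\varphi$. If $\varphi$ is continuous and piecewise linear with $|\varphi'|\le c/\ell$ on $(0,X]$, then $|\psi'|\le2\zeta(1+\varepsilon)c/\ell$ on $(0,X]$.*

*Proof.* Composition of sums of dilations corresponds to multiplication of Dirichlet series. So we let $\sum b_mm^{-s}$ be the reciprocal of $\sum_{m\le M}g(m)m^{-s}$.

Consider the Banach algebra of Dirichlet series with norm $\sum|a_m|m^{-1-\varepsilon}$. By Möbius inversion, $\sum g(m)m^{-s}$ has an inverse of norm at most $\zeta(1+\varepsilon)$. For large $N$, its tail $m>M$ has norm at most $1/(2\zeta(1+\varepsilon))$. A Neumann series gives
$$\sum_m|b_m|m^{-1-\varepsilon}\le2\zeta(1+\varepsilon).$$
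By (3-1), the derivative of $\varphi(x/m)$ is at most $cm^{-1-\varepsilon}/\ell(x)$ in modulus, and the lemma follows. ∎

### 4.2. The progression of difference 1

Let $E(x)$ be the sum of the signs of the heads $a\le x$ of the switches that are on. Put
$$R(x)=\tfrac12S(x/Q)-\sum_{v\in\mathcal U}\ \sum_{\substack{mv\le x\\mv\text{ far}}}g(mv).$$
We claim that, for integers $x\le N$,
$$F(x):=\sum_{n\le x}f(n)=S(x)-S(x/Q)+2\big(R(x)-AE(x)\big)+O(1).\tag{4-2}$$

By (4-1), we have $F(x)=S(x)-2\sum_{v\in\mathcal U}\sum_{mv\le x}g(mv)$. The far multiples are accounted for by $R$, and the other multiples of heads sum to $AE(x)$. The remaining terms have $m\le N^\varepsilon$ and come from pairs $v<r\le v+2h$ of opposite signs. The terms $mv$ and $mr$ cancel unless $mv\le x<mr$, in which case $mv\in(x-\Delta,x]$. Since $v>\Delta$, this happens for at most one $m$. By Lemma 3.2(c) with $d=1$, it happens for only $O(1)$ switches. This proves (4-2).

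We now arrange that $AE$ is close to $R$. An interval $(y_j,y_{j+1}]$ contains at most one multiple of $Q$, and at most one multiple of each element of a switch. By Lemma 3.2(b), the oscillation of $R$ on $[y_j,y_{j+1}]$ is at most $7B+\frac12\le8B$, *whichever switches are on*.

Let $\widetilde R$ vanish on $(0,y_0]$ and interpolate $R$ linearly between the points $y_j$; note that $R$ vanishes on $(0,y_0]$. On $(0,2N]$ we have
$$|R-\widetilde R|\le8B,\qquad|\widetilde R'(x)|\le\frac1{4\zeta(1+\varepsilon)\ell(x)}.$$
Put $E^*(x)=\sum_mb_m\widetilde R(x/m)$. By Lemma 4.2,
$$AE^*=\widetilde R,\qquad|(E^*)'(x)|\le\frac1{2\ell(x)}.$$
Since $\ell(x_{i+1})\ge\frac12\ell(x_i)$, the function $E^*$ varies by at most 1 on each cell. Hence
$$\sigma_i:=\lfloor E^*(x_{i+1})\rfloor-\lfloor E^*(x_i)\rfloor\in\{-1,0,1\}.$$
*In the $i$-th cell we turn on the switch of sign $\sigma_i$ if $\sigma_i\ne0$, and neither switch if $\sigma_i=0$.*

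This rule is not circular. The values of $E^*$ on $(0,x_{i+1}]$ depend only on the values of $R$ on $(0,2x_i]$. These involve only elements $v<2x_i/M<x_i$, which belong to switches of earlier cells. So the rule determines $\mathcal U$ by induction on $i$.

Since $E^*(x_0)=0$, we have $E(x_i)=\lfloor E^*(x_i)\rfloor$ for all $i$. Hence $|E-E^*|\le2$ on $(0,N]$, and
$$|R-AE|\le|R-\widetilde R|+|A(E^*-E)|\le8B+2M.$$
Together with (2-1) and (4-2), this gives
$$|F(x)|\le K+O(B),\qquad x\le N.\tag{4-3}$$

### 4.3. The other progressions

Let $d,x$ be positive integers with $dx\le N$. Since $v\mid dn$ if and only if $v/(v,d)$ divides $n$, formula (4-1) gives
$$g(d)\sum_{n\le x}f(dn)=S(x)-2\sum_{v\in\mathcal U}g\Big(\frac v{(v,d)}\Big)S\Big(\frac{x\,(v,d)}v\Big).\tag{4-4}$$
There are three cases.

Suppose first that $d$ has no prime factor $\ge z$. Then $(v,d)=1$ for all $v\in\mathcal U$, and the right side of (4-4) is $F(x)$.

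Suppose next that some $v\in\mathcal U$ divides $d$. Then $f(dn)=-g(dn)$ for all $n\le x$. Also $x\le N/x_0<Q$, so (2-1) shows that the sum has modulus $|S(x)|\le K$.

In the remaining case we have $x\le N/z<Y$, and every prime in $\mathcal U$ is coprime to $d$. The composite elements of $\mathcal U$ exceed $x$, so they do not enter $F(x)$. Hence $S(x)$ and the prime terms in (4-4) add up to $F(x)$.

A composite $v$ contributes to (4-4) only if $(v,d)$ is a prime $q$ and $v/q\le x$. Then
$$d/q\le dx/v\le N/Y<z.$$
So if there is any such contribution, $q$ is the only prime factor $\ge z$ of $d$. In a switch of kind (II), the number of composite elements divisible by $q$ is zero or two. In the latter case we may label them $pq$ and $p'q$, where $p,p'$ satisfy (3-2). Their joint contribution is
$$-2\chi(p)\sum_{x/p'<m\le x/p}g(m).$$
For $m$ in this range we have $m\le N/(pq)<N/x_i$, where $i$ is the index of the cell of the switch. By (3-2),
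$$0\le x-mp<m(p'-p)\le\min(p,h).$$
Thus there is at most one such $m$, and $mp\in(x-\Delta,x]$. Lemma 3.2(c), applied with $q$ in place of $d$, shows that only $O(1)$ switches contribute. The right side of (4-4) is therefore $F(x)+O(1)$.

In all three cases, using (4-3) where needed, we obtain
$$\Big|\sum_{n\le x}f(dn)\Big|\le K+O(B)\le\big(\tfrac12+5\varepsilon\big)\log_9N+O\Big(\frac{\log N}{\sqrt{\log\log N}}\Big).$$
Since $\varepsilon$ can be taken arbitrarily small, Theorem 4.1 is proved. ∎

**Corollary 4.3.** *For every $1<b<81$ and all sufficiently large $C$, there is a sequence of signs of length at least $b^C$ and discrepancy at most $C$.*

*Remark.* Since $x_i\ge(i+1)\ell(N)$, the number of places where $f$ differs from $g$ is at most
$$\sum_i\frac{7N}{x_i}\ll N^{1/2-4\varepsilon}\log N.$$

## 5. Questions left open

The main question is whether $D(N)=o(\log N)$. The constant $\frac12$ in Theorem 4.1 is the exponent of the length of the intervals in which we can find switches. To lower it by this method, one would first need a replacement for Lemma 2.5, whose proof requires $h$ to exceed $\sqrt x$ by a power of $N$. One would also have to deal with integers that have several divisors among the switches.

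Our sequence depends on $N$, because the density $1/\ell(x)$ of the cells has to increase with $x$ in order to absorb the far multiples. The construction therefore gives no improvement of (1-1) for a single infinite sequence.

## References

1. R. C. Baker, G. Harman and J. Pintz, *The exceptional set for Goldbach's problem in short intervals*, in: Sieve Methods, Exponential Sums, and their Applications in Number Theory, London Math. Soc. Lecture Note Ser. 237, 1997, 1–54.
2. I. Bochkov and R. Romanov, *On zeroes and poles of Helson zeta functions*, arXiv:2106.15949.
3. P. Borwein, S. K. K. Choi and M. Coons, *Completely multiplicative functions taking values in $\{-1,1\}$*, Trans. Amer. Math. Soc. 362 (2010), 6279–6291.
4. P. Erdős, *Some unsolved problems*, Michigan Math. J. 4 (1957), 291–300.
5. P. Erdős and R. L. Graham, *Old and New Problems and Results in Combinatorial Number Theory*, L'Enseignement Mathématique, Geneva, 1980.
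6. J. Friedlander and H. Iwaniec, *Opera de Cribro*, Amer. Math. Soc., 2010.
7. A. Gafni and T. Tao, *On the number of exceptional intervals to the prime number theorem in short intervals*, preprint, 2025.
8. H. Hedenmalm, P. Lindqvist and K. Seip, *A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$*, Duke Math. J. 86 (1997), 1–37.
9. M. N. Huxley, *Large values of Dirichlet polynomials, III*, Acta Arith. 26 (1975), 435–444.
10. H. Iwaniec, *A new form of the error term in the linear sieve*, Acta Arith. 37 (1980), 307–320.
11. H. Iwaniec and M. Jutila, *Primes in short intervals*, Ark. Mat. 17 (1979), 167–176.
12. M. Jutila, *On Linnik's constant*, Math. Scand. 41 (1977), 45–62.
13. O. Klurman, M. Munsch and Y.-C. Sun, *Small values of signed harmonic sums and logarithmic means of multiplicative functions*, arXiv:2605.04694.
14. B. Konev and A. Lisitsa, *Computer-aided proof of Erdős discrepancy properties*, Artificial Intelligence 224 (2015), 103–118.
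15. R. McNamara, *Dynamical Methods for the Sarnak and Chowla Conjectures*, Ph.D. thesis, UCLA, 2021.
16. H. L. Montgomery, *Topics in Multiplicative Number Theory*, Lecture Notes in Math. 227, Springer, 1971.
17. H. L. Montgomery, *Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis*, Amer. Math. Soc., 1994.
18. D. H. J. Polymath, *The Erdős discrepancy problem* (Polymath5), online project, 2010.
19. K. Seip, *Universality and distribution of zeros and poles of some zeta functions*, arXiv:1812.11729.
20. T. Tao, *The Erdős discrepancy problem*, Discrete Analysis 2016:1.
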